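# Sums of two quadratic selfadjoint or skew-selfadjoint endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Seguins Pazzis characterized the sums of two square-zero selfadjoint, or skew-selfadjoint, endomorphisms in characteristic different from 2. We extend this in two directions. In characteristic different from 2, we allow the summands to have arbitrary prescribed quadratic annihilating polynomials, for symmetric, symplectic and Hermitian forms. In characteristic 2, we settle all the remaining square-zero cases, over every field.

## 1. Known results and what is new

Let $V$ be a finite-dimensional vector space over a field $F$, and let $p,q$ be monic quadratic polynomials. We ask which endomorphisms can be written $u=a_1+a_2$ with $p(a_1)=q(a_2)=0$.

With no further structure, this was solved in [3]. For $p=q=t^2$, Wang–Wu [6] and Botha [4] showed that such a decomposition exists if and only if every invariant factor of $u$ is even or odd, that is, lies in $F[t^2]$ or in $tF[t^2]$.

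Now let $V$ carry a nondegenerate form $b$, and require $u,a_1,a_2$ to be all selfadjoint, all skew-selfadjoint, or all $b$-alternating. (An endomorphism $a$ is *$b$-alternating* if $b(v,av)=0$ for all $v$.) The best results I know of are due to de Seguins Pazzis.

- In [1], extending results of de la Cruz over $\mathbb C$, he solved the case $p=q=t^2$ for symmetric and symplectic forms in characteristic $\ne2$, and for Hermitian forms. For bilinear forms in characteristic 2, he treated only $b$-alternating endomorphisms of a symplectic space.
- In [2], he solved the problem for arbitrary $p,q$ and arbitrary $F$, but only for $b$-alternating endomorphisms of a symplectic space.

This paper adds the following.

1. **Theorem A** solves the square-zero problem in characteristic 2 for selfadjoint and for $b$-alternating endomorphisms, for every nondegenerate symmetric form $b$. Together with [1], this answers the main problem posed in [1] over every field.
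2. **Theorems B and C** solve the problem for arbitrary $p,q$ in characteristic $\neq 2$, in all five settings considered in [1]. In four of them (orthogonal selfadjoint, orthogonal skew-selfadjoint, symplectic skew-selfadjoint, Hermitian), the classification over general fields was previously available only in the square-zero case.

The nilpotent square-zero case, Theorem C(3), is quoted from [1]. General $p,q$ in characteristic 2 are not treated here.

## 2. Statements

### Characteristic 2

**Theorem A.** *Let $\operatorname{char}F=2$, let $b$ be a nondegenerate symmetric bilinear form, alternating or not, and let $u$ be selfadjoint. Then $u$ is the sum of two square-zero selfadjoint endomorphisms if and only if*

1. *every invariant factor of $u$ is even or odd, and*
2. *$b(uv,uv)=0$ for all $v\in V$.*

*If these conditions hold and $u$ is $b$-alternating, then both summands can be chosen $b$-alternating.*

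For symplectic $b$, condition 2 is automatic. For a symmetric matrix and the standard dot product, it says that all row sums vanish.

### Characteristic different from 2

Outside Section 3, we assume $\operatorname{char}F\ne2$. Let $x\mapsto\bar x$ be an involution of $F$, possibly trivial, with fixed field $F_0$. The form $b$ is nondegenerate and linear in its second variable, and
$$b(w,v)=\varepsilon\,\overline{b(v,w)},\qquad u^*=\eta u,\qquad \varepsilon,\eta\in\{\pm1\}.$$
There are four *types* $(\varepsilon,\eta)$ with trivial involution. The fifth is the *unitary type*, with nontrivial involution and $\varepsilon=\eta=1$.

For $\alpha,\beta\in F_0$, call $u$ an **$(\alpha,\beta)$-sum** if
$$u=a_1+a_2,\qquad a_i^*=\eta a_i,\qquad a_1^2=\alpha,\quad a_2^2=\beta .$$
This covers all $p,q$. If $\eta=1$ and $p,q\in F_0[t]$, complete the squares and translate $u$. If $\eta=1$ and $p\notin F_0[t]$, or if $\eta=-1$ and $p$ is not even, then comparing $p(a_1)=0$ with its adjoint forces $a_1$ to be a specific scalar, and the problem is trivial. The same applies to $q$.

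In an $(\alpha,\beta)$-sum, $u^2=\alpha+\beta+a_1a_2+a_2a_1$ commutes with $a_1$ and $a_2$. Also, $V$ is the orthogonal sum of the spaces $\ker\pi(u^2)^{\dim V}$, where $\pi\in F_0[z]$ is monic and irreducible. Hence $u$ is an $(\alpha,\beta)$-sum if and only if its restriction to each of these spaces is one. **So we fix $\pi$ and assume that $\pi(u^2)$ is nilpotent.**

Suppose first that $\pi\neq z$. Put
$$y=\pi(t^2),\qquad L=F[t]/(y),\qquad K=F_0[z]/(\pi)\subset L\quad(z=t^2).$$
The formulas $\sigma f(t)=f(-t)$ and $f^*(t)=\bar f(\eta t)$ define commuting involutions of $F[t]$ and of $L$. Let $\tau$ be their composite. The algebra $L$ is a product of one, two or four fields. The group generated by $\sigma$ and $*$ permutes these transitively, since its fixed ring $K$ is a field.

A *form* over $L$ means a nondegenerate $\varepsilon$-Hermitian form, relative to $*$, on a finitely generated $L$-module, which need not be free. Witt cancellation holds for these forms. We write $H(P)$ for the hyperbolic form of a module $P$. If $B$ is a form on $M$, then $B^\sigma$ is the form $\sigma\circ B$ on the twisted module $M^\sigma$.

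Let $t$ act on $V$ as $u$. Let $e(f)$ be the coefficient of $t^{2\deg\pi-2}$ in the remainder of $f$ modulo $y$. The classical invariants of $(b,u)$, in a convenient normalization, are the forms $B_k$, $k\ge1$, on
$$M_k=\ker y^k/(\ker y^{k-1}+y\ker y^{k+1})$$
defined by
$$e\big(fB_k(v,w)\big)=b(v,fy^{k-1}w)\qquad\text{for all } f\in F[t].$$

We need two classes of forms.

- A form is **neutral** if it is $H(W)$ with $W\simeq W^\tau$. In type $(1,-1)$ we also require $W$ to have even dimension over each factor of $L$.
- For $\gamma\in K$, a **$\gamma$-structure** on a form $B$ is a $\sigma$-semilinear map $j$ with $j^2=\gamma$ and $B(jv,w)=-\sigma B(v,jw)$. A form that has one is **$\gamma$-admissible**. Proposition 2 below tests this by classical invariants.

Finally put
$$\Delta(z)=z^2-2(\alpha+\beta)z+(\alpha-\beta)^2 .$$
Let $m\in\{0,1,2\}$ be the multiplicity of $\pi$ in $\Delta$, and let $\gamma\in K^\times$ be the class of $\Delta/\pi^m$. If $m=2$, then $\alpha\beta=0$ and $\gamma=1$.

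**Theorem B.** *Let $\pi\ne z$. Then $u$ is an $(\alpha,\beta)$-sum if and only if the relevant condition below holds.*

- **$m=0$:** *every $B_k$ is $\gamma$-admissible.*
- **$m=1$:** *there are decompositions $B_k\simeq X_k\perp Y_k\perp Z_k$, with $Z_k$ neutral, such that*
$$Y_k\simeq-\gamma X_{k+1}^\sigma\qquad(k\ge1).$$
- **$m=2$:** *there are decompositions $B_k\simeq X_k\perp Y_k\perp Z_k$, with $Z_k$ hyperbolic, and $1$-admissible forms $A_k$, such that*
$$Y_k\perp X_{k+2}\simeq Z_{k+1}^\sigma\perp A_k\qquad(k\ge1).$$

For $\pi=z$, let $C_k$ be the form over $F$ induced by $b(v,u^{k-1}w)$ on $\ker u^k/(\ker u^{k-1}+u\ker u^{k+1})$.

**Theorem C.** *Let $u$ be nilpotent.*

1. *If $\alpha\ne\beta$, then $u$ is an $(\alpha,\beta)$-sum if and only if all its Jordan blocks have even size.*
2. *If $\alpha=\beta\neq0$, then $u$ is an $(\alpha,\beta)$-sum if and only if each $C_k$ has an $F$-linear endomorphism $j$ with $j^2=\alpha$ and $j^*=(-1)^{k-1}\eta j$. Equivalently, $C_k$ is the trace of a form over $F[x]/(x^2-\alpha)$, with involution $x^*=(-1)^{k-1}\eta x$.*
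3. *(From [1].) If $\alpha=\beta=0$, there is no condition when $\varepsilon=-1$. When $\varepsilon=1$, the condition is that for each $k\ge0$ the anisotropic part of $\perp_{i>k}\eta^iC_{2i+1}$ is a subform of $-\eta^kC_{2k+1}$.*

The results of [1] on automorphisms in characteristic $\ne2$ correspond to $\Delta=z^2$, where $m=0$ and $\gamma$ is a square.

## 3. Proof of Theorem A

Condition 1 is necessary by [4]. If $u=a_1+a_2$ as in the theorem, then
$$b(uv,uv)=b(v,a_1^2v)+b(v,a_2^2v)+2b(a_1v,a_2v)=0,$$
so condition 2 is necessary too.

Assume both conditions. We construct one summand as a connection for the derivation $D=t^2\,d/dt$. In characteristic 2, $D^2$ is a derivation killing $F$ and $t$, so $D^2=0$.

View $V$ as an $F[t]$-module through $u$, and put
$$h(v,w)=\sum_{i\ge0}b(v,u^iw)\,t^{-i-1}\in F(t)/F[t].$$
This pairing is symmetric, $F[t]$-bilinear and nondegenerate. We have $b=\operatorname{res}h$, where $\operatorname{res}$ is the coefficient of $t^{-1}$.

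The derivation $D$ acts on $F(t)/F[t]$, and $\operatorname{res}\circ D=0$ because $Dt^n=nt^{n+1}$. By condition 2, $b(v,u^{2i}v)=0$ for $i\ge1$. So the only odd power that can occur in $h(v,v)$ is $t^{-1}$. Since $Dt^{-1}=1\in F[t]$,
$$Dh(v,v)=0\qquad(v\in V).\tag{1}$$

Every elementary divisor $f$ of $u$ is a power of $t$ or satisfies $f'=0$. Indeed, if $f$ is prime to $t$, condition 1 gives a polynomial $r$ prime to $f$ with $(fr)'=0$. Then $f$ divides $f'$, so $f'=0$. In all cases
$$Df=\kappa f\quad\text{for some }\kappa\in\{0,t\},\qquad\text{and}\qquad D\kappa+\kappa^2=0.\tag{2}$$

Next, $V$ is an orthogonal sum of free $F[t]/(f)$-modules, for elementary divisors $f$, each having either a basis $(x_1)$ or a basis $(x_1,x_2)$ with $h(x_1,x_2)=1/f$. To see this, take a primary component with minimal polynomial $f$. If some $h(x_1,x_1)$ has exact denominator $f$, split off $F[t]x_1$. Otherwise nondegeneracy gives $x_1,x_2$ with $h(x_1,x_2)=1/f$. Their Gram matrix for $fh$ is then invertible modulo $f$, so their span splits off. Continue by induction.

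It suffices to treat one such summand. Define
$$a(g_1x_1+g_2x_2)=(Dg_1)x_1+(Dg_2+\kappa g_2)x_2,$$
omitting $x_2$ in rank one. This is well defined by (2), and
$$a(gv)=(Dg)v+g\,av\qquad(g\in F[t]).\tag{3}$$
By (3), $a^2$ is $F[t]$-linear. By (2), it kills the basis. Hence $a^2=0$. Taking $g=t$ in (3) gives $au+ua=u^2$, so $(u+a)^2=0$.

By (3) again, the expression
$$h(av,w)+h(v,aw)+Dh(v,w)$$
is symmetric and $F[t]$-bilinear. It vanishes at $(x_i,x_i)$ by (1). At $(x_1,x_2)$ it equals $\kappa/f+Df/f^2=0$. So it vanishes identically, and taking residues shows that $a$ is selfadjoint. Thus $u=a+(u+a)$ is the required decomposition.

Finally, let $u$ be $b$-alternating. Then $b(v,u^iv)=0$ for all $i\ge1$. The map $v\mapsto b(v,av)$ is additive, since $a$ is selfadjoint. It vanishes on $F[t]x_i$, since $a(F[t]x_i)\subset tF[t]x_i$. Hence $a$ and $u+a$ are $b$-alternating. ∎

## 4. Neutral and admissible forms

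If $j$ is a $\gamma$-structure on $B$, then
$$B(jv,jw)=-\gamma\,\sigma B(v,w),\qquad \ker j=(\operatorname{im}j)^\perp.$$
Moreover, $C(v,w)=\sigma B(v,jw)$ is $(-\varepsilon)$-Hermitian relative to $\tau$.

**Lemma 1.** *A form is neutral if and only if it has a $0$-structure $j$ with $\ker j=\operatorname{im}j$. In that case it has a second $0$-structure $j'$ with $jj'+j'j=1$. In particular, a neutral form is $\gamma$-admissible for every $\gamma$, through $j+\gamma j'$.*

*Proof.* Given such a $j$, its image is a Lagrangian. Choose a Lagrangian complement $W$. Then $B\simeq H(W)$, and $C$ is nondegenerate on $W$. Conversely, a nondegenerate $(-\varepsilon)$-Hermitian form $C$ on $W$, relative to $\tau$, defines such a pair $(B,j)$ on $W\oplus W^\sigma$ by the same formula.

It remains to see which modules $W$ carry such a $C$. In types $(\varepsilon,-1)$ we have $\tau=\mathrm{id}$, so $C$ is alternating for $\varepsilon=1$ and symmetric for $\varepsilon=-1$. In the other types $\tau$ negates a unit, so it acts nontrivially on every factor it preserves, and the only condition is $W\simeq W^\tau$. This matches the definition of neutral forms.

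Finally, set $j'w=0$ and $j'jw=w$ for $w\in W$. The required identities follow at once from the total isotropy of $W$ and $jW$. ∎

For $\gamma\in K^\times$, let $Q_\gamma=L\oplus L\mathbf j$ be the quaternion algebra over $L^\sigma$ with $\mathbf j^2=\gamma$ and $\mathbf j\lambda=\sigma(\lambda)\mathbf j$. Here $L^\sigma$ is the fixed ring of $\sigma$. The algebra $Q_\gamma$ is semisimple. Extend $*$ to it by $\mathbf j^*=\mathbf j$.

The following test is a version, for forms rather than Witt classes, of the exactness of the octagon of Witt groups of Lewis, Parimala–Sridharan–Suresh and Grenier-Boley–Mahmoudi; see [5]. We include a proof.

**Proposition 2.** *Let $\gamma\in K^\times$, and let $B$ be a form on $M$. In type $(1,-1)$, $B$ is $\gamma$-admissible if and only if $B\simeq B'\perp(-\gamma B')$ for some $B'$. In every other type, $B$ is $\gamma$-admissible if and only if*

- *(a) $B\otimes_LQ_\gamma$ is hyperbolic, and*
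- *(b) $M$ is free, and its rank is even unless $\gamma=\mu\sigma(\mu)$ for some $\mu\in L$.*

*Proof.* In type $(1,-1)$, the form $C$ is alternating. So a vector $v$ with $\lambda=B(v,v)\in K^\times$ spans with $jv$ a $j$-stable summand $\langle\lambda,-\gamma\lambda\rangle$, and induction gives the decomposition. Conversely, on such a summand with basis $(v_1,v_2)$, put $jv_1=v_2$ and $jv_2=\gamma v_1$.

In any type, the value of $B\otimes Q_\gamma$ at $(v\mathbf j-v',\,w\mathbf j-w')$ is
$$\gamma\,\sigma B(v,w)+B(v',w')-\big(\sigma B(v,w')+B(v',w)\big)\mathbf j.\tag{4}$$
If $j$ is a $\gamma$-structure, then $\{v\mathbf j-jv\}$ is a Lagrangian, which gives (a). The module $M$ is isomorphic to its twists by $*$ and $\sigma$, so it is free, say of rank $n$. Taking determinants in $j^2=\gamma$ shows that $\gamma^n$ is a norm, which gives (b).

Conversely, let $\Gamma$ be a Lagrangian of $B\otimes Q_\gamma$, and put
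$$P=\{v\in M:\ v\mathbf j-v'\in\Gamma\text{ for some }v'\in M\}.$$
Since $\Gamma\mathbf j=\Gamma$, every such $v'$ lies in $P$. By (4), $P^\perp=\Gamma\cap M\subset P$, and $v\mapsto v'$ induces a $\gamma$-structure on $P/P^\perp$. So $B$ is the sum of an admissible form and a hyperbolic form $Z$. If $B$ satisfies (b), so does $Z$.

Outside type $(1,-1)$, the definition shows that every free hyperbolic form is neutral, except in one situation. This is the unitary type with $L=L_1\times L_2$, where $\sigma$ preserves both factors and $*$ exchanges them. There, forms are determined by their rank, and those of even rank are neutral. If $Z$ has odd rank, then (b) gives $\mu_1\in L_1$ whose norm is the first component of $\gamma$. The map $x\mapsto(\mu_1-\tau\mu_1)\sigma(x)$ is then a $\gamma$-structure on $\langle1\rangle$. So $Z$ is admissible in all cases. ∎

## 5. Reduction of Theorem B to a semilinear equation

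Put $\delta=\alpha-\beta$.

**Lemma 3.** *An invertible $u$ is an $(\alpha,\beta)$-sum if and only if there is an endomorphism $c$ with*
$$c^*=-c,\qquad cu=-uc,\qquad c^2=\Delta(u^2).$$

*Proof.* Given $a_1,a_2$, take $c=a_1a_2-a_2a_1$. It is skew-selfadjoint and anticommutes with both $a_i$. Also
$$c^2=(a_1a_2+a_2a_1)^2-4\alpha\beta=\Delta(u^2).$$
Conversely, put
$$a_1=\tfrac12(u+\delta u^{-1}+cu^{-1}),\qquad a_2=\tfrac12(u-\delta u^{-1}-cu^{-1}).$$
Then $a_i^*=\eta a_i$. Their squares are $\big((u^2\pm\delta)^2-\Delta(u^2)\big)/(4u^2)$, which equal $\alpha$ and $\beta$ respectively. ∎

This reflects the quaternionic structure of an algebra generated by two quadratic elements, which is also the basis of [3].

Let $\pi\ne z$. Let $R\subset S$ be the $y$-adic completions of $F_0[t^2]\subset F[t]$. By Cohen's structure theorem, $R\simeq K[[y]]$. The ring $S$ is obtained from $R$ by adjoining square roots of one or two units, and every element of $1+yR$ is a square. Hence
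$$S\simeq L[[y]],$$
with $\sigma$ and $*$ acting on the coefficients.

For $f\in F[t,y^{-1}]/F[t]=S[y^{-1}]/S$, let $\ell(f)$ be the coefficient of $t^{-2}$ in the expansion of $f$ at infinity. Then $\ell(\sigma f)=\ell(f)$ and $\ell(f^*)=\overline{\ell(f)}$. Since $t$ is prime to $y$, the functional $\ell$ pairs $S/y^nS$ perfectly with $y^{-n}S/S$. Therefore
$$\ell\big(f\,h(v,w)\big)=b(v,fw)\qquad(f\in S)$$
defines a nondegenerate $\varepsilon$-Hermitian pairing $h:V\times V\to S[y^{-1}]/S$. The form $B_k$ is induced by $y^kh$ modulo $y$.

Write $\Delta(t^2)=\gamma y^mg^2$ with $g\in R^\times$, and divide $c$ by $g$. Lemma 3 then says that $u$ is an $(\alpha,\beta)$-sum if and only if $V$ has a $\sigma$-semilinear map $c$ with
$$h(cv,w)=-\sigma h(v,cw),\qquad c^2=\gamma y^m.\tag{5}$$
We call such a $c$ a **solution**.

For a form $B$ on $M$, let $B[k]$ denote the module $M\otimes_LS/(y^k)$ with the pairing $y^{-k}B$. We use two standard facts.

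First, if $h$ is any $\varepsilon$-Hermitian pairing on this module with $y^kh\equiv B\pmod y$, then it is isometric to $B[k]$. Indeed $y^kh(v,w)=B(v,Tw)$ with $T$ selfadjoint and $T\equiv1 \pmod y$, and the binomial series gives a selfadjoint square root of $T$.

Second, in a decomposition of $V$ into indecomposable modules, the summands of maximal exponent span a nondegenerate submodule. Splitting it off and repeating gives
$$(V,h)\simeq\ \perp_{k\ge1}B_k[k].\tag{6}$$

## 6. Theorem B: sufficiency

Solutions can be added over orthogonal sums, so we construct them on blocks of (6).

**Case $m=0$.** A $\gamma$-structure on $B_k$ extends to a solution on $B_k[k]$.

**Case $m=1$.** On $Z_k[k]$ take $c=j+\gamma yj'$, with $j,j'$ from Lemma 1. On $X_1[1]$ take $c=0$. The remaining blocks have the shape $X[k+1]\perp(-\gamma X^\sigma)[k]$. Let $\iota:X\to X^\sigma$ be the canonical semilinear bijection. Then $cv=\iota v$ and $c(\iota v)=\gamma yv$ define a solution.

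**Case $m=2$.** On $X_1[1]$, $Z_1[1]$ and $X_2[2]$ take $c=0$. The remaining blocks are
$$Y[k]\perp Z[k+1]\perp X[k+2],\qquad Y\perp X\simeq Z^\sigma\perp A,\tag{7}$$
with $Z$ hyperbolic and $A$ $1$-admissible. We first give three constructions.

*(i) The case $Z=0$.* Write a $1$-structure $j$ on $Y\perp X$ in blocks, and set
$$c=\begin{pmatrix}y\,j_{11}&j_{12}\\ y^2j_{21}&y\,j_{22}\end{pmatrix}.$$
This is well defined on $Y[k]\perp X[k+2]$. With $T=\operatorname{diag}(1,y^{-1})$, we have $c=T^{-1}(yj)T$, and the pairing is $y^{-k}(Y\perp X)(Tv,Tw)$. So (5) holds.

*(ii) The block $H(P)[l]\perp H(P)^\sigma[k+1]$, where $l=k$ or $l=k+2$.* This is the hyperbolic space $U\oplus U^\vee$ of
$$U=\big(P\otimes S/(y^l)\big)\oplus\big(P^\sigma\otimes S/(y^{k+1})\big),$$
where $U^\vee$ consists of the $*$-semilinear maps $U\to S[y^{-1}]/S$. On $U$, let $c$ be $y$ times the semilinear exchange of $P$ and $P^\sigma$. This is well defined because the two exponents differ by one. On $U^\vee$, put $(c\varphi)(v)=-\sigma\varphi(cv)$. Then (5) holds. This is the hyperbolic extension device of [1].

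*(iii) The block $N[k+2]\perp(-N)[k]\perp H(N)^\sigma[k+1]$, for any form $N$.* Here $H(N)$ is the hyperbolic form of the underlying module. The pairings on $V'=N[k+2]\perp(-N)[k]$ and $V''=H(N)[k+1]$ are $N$ tensored with
$$G'=\begin{pmatrix}y^{-k-2}&0\\0&-y^{-k}\end{pmatrix},\qquad G''=y^{-k-1}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The matrices
$$g=\begin{pmatrix}1&y\\-y/2&y^2/2\end{pmatrix},\qquad g'=\begin{pmatrix}y^2/2&-y\\y/2&1\end{pmatrix}$$
give well-defined linear maps $g:V'\to V''$ and $g':V''\to V'$. They satisfy
$$gg'=g'g=y^2,\qquad g^{\mathsf T}G''=-G'g'.$$
So together they form a solution on $V'\perp(V'')^\sigma$.

We now treat (7) by induction on the dimension of $Z$, starting from (i). If $Z\ne0$, write $Z=H(P)^\sigma\perp Z'$ with $P$ simple. Then $Y\perp X$ contains $H(P)$.

If $Y$ or $X$ contains $H(P)$, remove a block (ii). This always happens when $*$ moves the factor of $L$ supporting $P$. Otherwise $Y$ and $X$ are anisotropic over that factor, while their sum is isotropic. Then there is a one-dimensional form $N$ over that factor with $N\subset X$ and $-N\subset Y$, and we remove a block (iii).

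In either case, Witt cancellation shows that what remains has the shape (7), with $Z'$ in place of $Z$. ∎

## 7. Theorem B: necessity

Let $c$ be a solution. Use (6) to view $M_k$ inside $V$, and put $(M,B)=\perp_k(M_k,B_k)$. We call $k$ the *level* of $M_k$.

### Expansion of a solution

For $v\in M_k$, write
$$cv=\sum_l\ \sum_{0\le i<l}y^i\varphi_{l,i}(v),\qquad\varphi_{l,i}(v)\in M_l.$$
Since $y^kcv=0$, only terms with $i\ge l-k$ occur. Give such a term the degree $n=2i+k-l$, so that $|k-l|\le n<k+l$.

Let $c_nv$ be the sum of the $\varphi_{l,i}(v)$ of degree $n$. This defines $\sigma$-semilinear maps $c_n:M\to M$. The map $c_n$ changes levels by at most $n$, and only by amounts congruent to $n$ modulo 2.

For $v\in M_k$ and $w\in M_l$, we have, modulo $S$,
$$h(cv,w)=\sum_ny^{(n-k-l)/2}B(c_nv,w),$$
$$h(cv,cw)=\sum_{n,n'}y^{(n+n'-k-l)/2}B(c_nv,c_{n'}w).$$
By (5), $h(cv,cw)=-\gamma y^m\sigma h(v,w)$. Comparing the coefficients of negative powers of $y$ in this identity and in (5) gives
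$$B(c_nv,w)=-\sigma B(v,c_nw)\qquad\text{for all }n,\tag{8}$$
and, **for $r<k+l$**,
$$\sum_{n+n'=r}B(c_nv,c_{n'}w)=\begin{cases}-\gamma\,\sigma B(v,w)&\text{if }r=2m,\\0&\text{otherwise.}\end{cases}\tag{9}$$

If $m=0$, then (8), and (9) with $r=0$, say that $c_0$ is a $\gamma$-structure on each $B_k$. This settles the case $m=0$.

### Removing $c_0$

Let $m\ge1$. Then $c_0$ is a $0$-structure on each $B_k$. Suppose $c_0\ne0$ on $M_k$, and choose a complement $W$ of its kernel in $M_k$. The module $c_0W$ is totally isotropic and pairs perfectly with $W$. So $U=W\oplus c_0W$ is nondegenerate, and it is neutral by Lemma 1.

Define an $S$-linear map $U\otimes S/(y^k)\to V$ by $w\mapsto w$ and $c_0w\mapsto cw$, for $w\in W$. By the expansions above, the pullback of $y^kh$ reduces modulo $y$ to $B|_U$. Hence the image $SW+S\,cW$ is nondegenerate and isometric to $U[k]$. It is stable under $c$, and therefore so is its orthogonal complement.

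We split off such summands until $c_0=0$. The neutral forms removed can be added to $Z_k$ when $m=1$, and to $Y_k$ and $A_k$ when $m=2$. So **we may assume $c_0=0$.** Write $\partial=c_1$.

### The case $m=1$

Write $\partial=d+d'$, where $d$ lowers the level by one and $d'$ raises it by one. By (8), and (9) with $r=2$, we have $\partial^2=\gamma$ on $M_l$ for $l\ge2$. Thus $d^2=0$, and $dd'+d'd=\gamma$ on those $M_l$.

For $k\ge1$, put $X_{k+1}=d'M_k$ and $Y_k=dM_{k+1}$. Then $X_{k+1}$ and $Y_{k+1}$ span $M_{k+1}$. They are orthogonal, by (8) and $d^2=0$. Hence
$$M_{k+1}=X_{k+1}\perp Y_{k+1},\qquad X_{k+1}=\ker(d'|_{M_{k+1}}).$$
So $\partial$ agrees with $d$ on $X_{k+1}$ and maps it onto $Y_k$, with $B(\partial v,\partial w)=-\gamma\,\sigma B(v,w)$. Therefore $Y_k\simeq-\gamma X_{k+1}^\sigma$.

In particular $Y_1$ is nondegenerate, and we let $X_1$ be its orthogonal complement in $M_1$. This proves the condition, with all $Z_k=0$.

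### The case $m=2$

For a module $W$ with a possibly degenerate pairing, let $[W]$ be the class of $W/\operatorname{rad}W$ in the Grothendieck group of forms. By Witt cancellation, forms with the same class are isometric. We use two elementary facts.

- If $W\subset W'$, then $[W']-[W]$ is the class of a form. Indeed, a complement of $\operatorname{rad}W$ in $W$ splits off orthogonally from $W'$.
- If $W$ is a submodule of a nondegenerate $E$, and $W^-$ denotes $W$ with the opposite pairing, then
$$[E]=[W^\perp]+H(W)-[W^-].\tag{10}$$
This follows from $[E]=[W]+[W^\perp]+H(\operatorname{rad}W)$ and $[W]+[W^-]=H(W/\operatorname{rad}W)$.

Write $J=c_2$. For $k\ge1$, define
$$E_k=M_k\oplus M_{k+2}\oplus M_{k+4}\oplus\cdots$$
and the following submodules of $E_k$:
$$G_k=E_k\cap\ker\partial,\qquad I_k=\partial E_{k+1},\qquad P_k=E_k\cap I_k^\perp,\qquad N_k=G_{k+2}+JG_{k+2}.$$

We apply (9) three times. The restriction on $r$ holds each time, since $E_{k+1}$ has levels at least 2 and $G_{k+2}$ has levels at least 3.

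- With $r=2$: the module $I_k$ is totally isotropic.
- With $r=3$: $B(Jv,\partial w)=0$ for $v\in G_{k+2}$ and $w\in E_{k+1}$.
- With $r=4$:
$$B(Jv,Jw)=-\sigma B(v,w)\qquad(v,w\in G_{k+2}).\tag{11}$$

By (8), $G_{k+2}$ is orthogonal to $I_k$. With the second point, this gives
$$G_{k+2}\subset N_k\subset P_k.\tag{12}$$

*Step 1: $A_k=[N_k]-[N_{k+2}]$ is the class of a $1$-admissible form.*

Pull $B$ back to $\widetilde N_k=G_{k+2}\oplus G_{k+2}^\sigma$ along $(v,w)\mapsto v+Jw$. Then $[\widetilde N_k]=[N_k]$. By (8) and (11), the exchange $j(v,w)=(w,v)$ satisfies the identities of a $1$-structure on $\widetilde N_k$.

The submodule $\widetilde N_{k+2}\subset\widetilde N_k$ and its radical are $j$-stable. Since $Q_1$ is semisimple, this radical has a $j$-stable complement $U$ in $\widetilde N_{k+2}$. Then $\widetilde N_k=U\perp U^\perp$, and $j$ induces a $1$-structure on $U^\perp/\operatorname{rad}U^\perp$. This form has class $A_k$.

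*Step 2: decomposition of $B_k$.*

Let $I_k'$ and $I_k''$ be the projections of $I_k$ to $E_{k+2}$ and $M_k$ respectively. Since $I_k$ is totally isotropic, the pairings on these two modules pull back to opposite pairings on $I_k$. So $[(I_k')^-]=[I_k'']$. By (8), $G_{k+2}$ is the orthogonal of $I'_k$ in $E_{k+2}$. Applying (10) twice gives
$$[E_k]=[P_k]+H(I_k),\qquad[E_{k+2}]=[G_{k+2}]+H(I_k')-[I_k''].\tag{13}$$
Define
$$X_k=[P_k]-[N_k],\qquad Y_k=[N_k]-[G_{k+2}]+[I_k''],$$
$$Z_k=H(I_k\cap M_k)=H(I_k)-H(I_k').$$
By (12), these are classes of forms, and $Z_k$ is hyperbolic. Subtracting the two equations in (13) gives
$$B_k=X_k+Y_k+Z_k.$$

*Step 3: the relation between levels.*

The module $E_{k+2}/G_{k+2}$ is dual to $I_k'$, and $\partial$ maps it semilinearly and bijectively onto $I_{k+1}$. Hence $H(I_k')=H(I_{k+1})^\sigma$. Using this for $k$ and for $k+1$, we get
$$Z_{k+1}^\sigma=H(I_k')-H(I_{k+2}).$$
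The first equation of (13) at $k+2$, together with the second at $k$, now gives
$$\begin{aligned}Y_k+X_{k+2}&=A_k+[P_{k+2}]-[G_{k+2}]+[I_k'']\\&=A_k+H(I_k')-H(I_{k+2})\\&=A_k+Z_{k+1}^\sigma.\end{aligned}$$
This completes the proof of Theorem B. ∎

## 8. Proof of Theorem C

Only parts 1 and 2 need proof. A nilpotent pair $(b,u)$ is determined up to isometry by the forms $C_k$; this classical fact is recalled in [1, §§1.4 and 6.1]. Writing $M_k$ for the space of $C_k$, we may therefore assume that $V=\perp_kM_k\otimes F[t]/(t^k)$, that $u$ is multiplication by $t$, and that for $v,w\in M_k$,
$$b(t^iv,t^lw)=\begin{cases}\eta^iC_k(v,w)&\text{if }i+l=k-1,\\0&\text{otherwise.}\end{cases}\tag{14}$$

**Part 1.** Here $\delta\ne0$. A decomposition amounts to an endomorphism $a$ with
$$a^*=\eta a,\qquad a^2=\alpha,\qquad au+ua=u^2+\delta.$$
Suppose $a$ exists, and let $v\in\ker u\cap\operatorname{im}u^{2k}$. Since $a$ commutes with $u^2$, we get $\delta v=uav\in\operatorname{im}u^{2k+1}$. So there is no Jordan block of size $2k+1$.

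Conversely, suppose all blocks have even size. Let $W$ be the sum of the spaces $t^{2i}M_k$. Then $V=W\oplus uW$, the map $u$ is injective on $W$, and both summands are totally isotropic by (14). Define $s(w)=0$ and $s(uw)=w$ for $w\in W$. Then
$$s^*=\eta s,\qquad s^2=0,\qquad su+us=1,$$
and $s$ commutes with $u^2$.

As $\delta\ne0$, Hensel's lemma gives $f\in F_0[[z]]$ with $(z+\delta)f-zf^2=\alpha$. Put $g=z+\delta-2zf$ and $a=f(u^2)u+g(u^2)s$. Then $a^*=\eta a$, and
$$a^2=(zf^2+fg)(u^2)=\alpha,\qquad au+ua=(2zf+g)(u^2)=u^2+\delta.$$

**Part 2.** Setting $c=a_1-a_2$, a decomposition amounts to an endomorphism $c$ with
$$c^*=\eta c,\qquad cu=-uc,\qquad c^2=4\alpha-u^2.$$
Since $4-z/\alpha$ is the square of a unit of $F_0[[z]]$, we may replace the last equation by $c^2=\alpha$. Such a $c$ induces on $M_k$ a map $j$ with $j^2=\alpha$, and
$$C_k(jv,w)=\eta\,b(v,cu^{k-1}w)=(-1)^{k-1}\eta\,C_k(v,jw).$$
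Conversely, given such maps $j$, put $c(t^iv)=(-1)^it^ijv$. Then $c^2=\alpha$ and $cu=-uc$, and (14) gives $c^*=\eta c$. ∎

## 9. Using the criteria

**The case $m=1$ requires no choices.** The neutral forms are the multiples of a single form, which is unchanged by $N\mapsto-\gamma N^\sigma$. A neutral summand of $X_{k+1}$, and the matching summand of $Y_k$, can therefore be moved into $Z_{k+1}$ and $Z_k$. Likewise a neutral summand of $X_1$ can be moved into $Z_1$.

So we may assume that no $X_k$ has a nonzero neutral summand. By Witt cancellation, the $X_k$ are then determined by descending induction, as follows.

1. Start with $X_k=0$ for large $k$.
2. Check that $-\gamma X_{k+1}^\sigma$ is a subform of $B_k$.
3. Let $X_k$ be its complement, with a maximal neutral summand removed.

Then $u$ is an $(\alpha,\beta)$-sum exactly when every check succeeds. This applies, for example, to sums of two selfadjoint idempotents, where $\alpha=\beta=1/4$ after translation.

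**The case $m=2$ decouples when $L$ is a field.** Proposition 2 and its proof show that a form is then $1$-admissible exactly when it becomes hyperbolic over $Q_1$. The criterion becomes:

> For every $k\ge1$, the form $B_k$ has a subform $Y_k$ such that $Y_k\perp B_{k+2}\perp B_{k+4}\perp\cdots$ becomes hyperbolic over $Q_1$.

Indeed, adding the relations of Theorem B for $k,k+2,\dots$ in the Witt group of $Q_1$ gives this condition. Conversely, subtract the conditions for $k$ and $k+2$, and take all $Z_k=0$.

Finally, here is a companion to the theorem of [1] that every skew-selfadjoint endomorphism of a symplectic space is a $(0,0)$-sum.

**Corollary.** *Let $b$ be symplectic, $\operatorname{char}F\ne2$ and $\alpha\in F^\times$. A skew-selfadjoint endomorphism is an $(\alpha,0)$-sum if and only if it has no Jordan block of odd size for the eigenvalue $0$.*

*Proof.* Here $\Delta=(z-\alpha)^2$. So for each $\pi\neq z$ we have $m\in\{0,2\}$ and $\gamma=\mu^2$ with $\mu\in K$. In type $(-1,-1)$ every form over $L$ is diagonalizable, and $x\mapsto\mu\sigma(x)$ is a $\gamma$-structure on each form of rank one. So the condition of Theorem B always holds, with $Y_k=B_k$ when $m=2$. Theorem C(1) gives the result. ∎

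## References

[1] C. de Seguins Pazzis, *Sums of two square-zero selfadjoint or skew-selfadjoint endomorphisms*, arXiv:2210.03955.

[2] C. de Seguins Pazzis, *The quadratic sum problem for symplectic pairs*, arXiv:2305.19340.

[3] C. de Seguins Pazzis, *The sum and the product of two quadratic matrices: regular cases*, Adv. Appl. Clifford Algebras 32 (2022); and *The sum of two quadratic matrices: exceptional cases*, Linear Algebra Appl.

[4] J. D. Botha, *Sums of two square-zero matrices over an arbitrary field*, Linear Algebra Appl. 436 (2012), 516–524.

[5] U. A. First, *An 8-periodic exact sequence of Witt groups of Azumaya algebras with involution*, arXiv:1910.03232.

[6] J.-H. Wang and P. Y. Wu, *Sums of square-zero operators*, Studia Math. 99 (1991).
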